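# Splitting sets and the continuous spectra of rank one perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a geometric condition on the spectrum of a pure point self-adjoint operator that is necessary and sufficient for some rank one perturbation to have a continuous part. It is strictly stronger than uncountability. Thus the countability criterion in Poltoratski's 1996 preprint fails for rank one; we prove that it holds for rank two. We also determine when the set of coupling constants producing continuous spectrum can be an arbitrary countable set, the whole punctured line, or an arbitrary $G_{\delta\sigma}$ set.

## 1. Introduction.

Let $A$ be a pure point self-adjoint operator in a separable Hilbert space. Put $A_\lambda=A+\lambda(\cdot,\varphi)\varphi$ and
$$\Sigma(\varphi)=\{\lambda\in\mathbb R:\ A_\lambda\text{ is not pure point}\}.$$
Theorem 4.1 of [P1] asserts that all the sets $\Sigma(\varphi)$ are empty exactly when $\sigma(A)$ is countable, and the assertion reappears in the survey [L]. We show that its "only if" part is false, replace it by an exact criterion, and then study which sets $\Sigma(\varphi)$ occur. Our comments concern the preprint [P1]; we have not been able to consult the journal version [P2].

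Section 2 collects facts about atoms of spectral measures. In particular, $\Sigma(\varphi)$ is always a $G_{\delta\sigma}$ subset of $\mathbb R^*=\mathbb R\setminus\{0\}$.

Section 3 introduces a property of closed sets which we call *splitting*.

In Section 4 we prove that some rank one perturbation of $A$ has a continuous part if and only if $\sigma(A)$ splits, and that then every countable subset of $\mathbb R^*$ equals some $\Sigma(\varphi)$.

Section 5 shows that $\Sigma(\varphi)=\mathbb R^*$ is possible if and only if $|\sigma(A)|>0$.

In Section 6 we prove that all $G_{\delta\sigma}$ subsets of $\mathbb R^*$ occur if and only if $\sigma(A)$ contains an interval. On such an interval we also find all the ways in which point and continuous spectra can be distributed among the coupling constants.

## 2. Atoms of the spectral measures.

Let $\mathcal M$ be the set of finite positive measures on $\mathbb R$. We give it the topology of weak convergence against bounded continuous functions, metrized by the bounded Lipschitz metric $d$. We write $\|\nu\|$ for the total variation of $\nu$ and $\nu_c$ for its continuous part. For $\mu\in\mathcal M$ define $F_\mu$ and $\mu_\lambda\in\mathcal M$ by
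$$F_\mu(z)=\int\frac{d\mu(t)}{t-z},\qquad F_{\mu_\lambda}=\frac{F_\mu}{1+\lambda F_\mu}.$$

The following facts are standard, see [A], [D], [S]. If $\mu$ is the spectral measure of $\varphi$ for $A$, then $\mu_\lambda$ is its spectral measure for $A_\lambda$. We have $\|\mu_\lambda\|=\|\mu\|$, and the map $(\mu,\lambda)\mapsto\mu_\lambda$ is continuous. The measure $(\mu_\lambda)_c$ is carried by $\operatorname{supp}\mu$, and is singular if $\mu$ is. For $\lambda\ne0$, a point $x$ is an atom of $\mu_\lambda$ iff
$$F'_\mu(x):=\int\frac{d\mu(t)}{(t-x)^2}<\infty,\quad F_\mu(x)=-\frac1\lambda;\qquad\text{then }\ \mu_\lambda(\{x\})=\frac1{\lambda^2F'_\mu(x)}.\tag{2.1}$$
Finally, for $\mu\neq0$ and every Borel set $X$,
$$\int\mu_\lambda(X)\,d\lambda=|X|.\tag{2.2}$$

Throughout, $E$ is the set of eigenvalues of $A$. It is dense in $\sigma(A)$. The spectral measures of vectors are exactly the $\mu\in\mathcal M$ carried by $E$. If $A$ is cyclic, the cyclic vectors correspond to the measures charging every point of $E$. Since $A_\lambda=A$ on the orthogonal complement of the cyclic subspace of $\varphi$, we have $\Sigma(\varphi)=\{\lambda:(\mu_\lambda)_c\neq0\}$. We call $\mu\ne 0$ *elementary* if its support is a finite subset of $E$.

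For an open set $O$ and a compact set $W$ put
$$D_N(\nu,O)=\inf_{\#Z\le N}\nu(O\setminus Z),\qquad M(\nu,W)=\sup_{x\in W}\nu(\{x\}).$$
As $N\to\infty$, $D_N(\nu,O)$ decreases to $\nu_c(O)$. Statements like the next one are familiar from work on generic spectra, see [L-S].

**Lemma 2.1.** *$D_N(\cdot,O)$ is lower and $M(\cdot,W)$ is upper semicontinuous. Consequently $\{\lambda:(\mu_\lambda)_c(O)>0\}$ is a $G_{\delta\sigma}$ set and $\{\lambda:M(\mu_\lambda,W)>0\}$ is an $F_\sigma$ set.*

*Proof.* Let $\nu_k\to\nu$ and $\#Z_k\le N$. Along a subsequence the points of $Z_k$ converge in $[-\infty,\infty]$. Let $Z$ be the set of finite limits. If $0\le f\le1$ is continuous with compact support in $O\setminus Z$, then $\nu_k(O\setminus Z_k)\ge\int f\,d\nu_k$ for large $k$. Hence $\liminf\nu_k(O\setminus Z_k)\ge\nu(O\setminus Z)$.

If $x_k\to x$, then $\limsup\nu_k(\{x_k\})\le\nu([x-\epsilon,x+\epsilon])$ for every $\epsilon>0$, which gives the claim about $M$. The two sets in the statement are $\bigcup_k\bigcap_N\{D_N>1/k\}$ and $\bigcup_k\{M\ge1/k\}$. ▲

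**Remark.** We will construct sequences $\mu^n$ in which each term can be taken as close to the preceding one as we wish. If $\mu^n$ satisfies an open condition, we can force the limit to satisfy it by requiring $d(\mu^k,\mu^{k-1})<2^{-k}\epsilon$ for all $k>n$, with $\epsilon$ small. We then say that the condition is *frozen*. By Lemma 2.1 this applies to the conditions "$D_N(\mu_\lambda,\mathbb R)>\delta$ for all $\lambda\in C$" and "$M(\mu_\lambda,W)<\delta$ for all $\lambda\in C$", where $C$ is compact.

For elementary $\mu$ put $\Lambda_\mu=-1/F_\mu$, a rational function. A point $x$ is an atom of $\mu_\lambda$ iff $\Lambda_\mu(x)=\lambda$.

**Definition.** Let $\mu,\mu'$ be elementary and let $V\subset\mathbb R$ be open. We call $\mu'$ *$(n,V)$-close* to $\mu$ if the following holds whenever $1/n\le|\lambda|\le n$. For each atom $x\notin V$ of $\mu_\lambda$ there is an atom $x'$ of $\mu'_\lambda$, in the same component of $\mathbb R\setminus\operatorname{supp}\mu$, with
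$$|x'-x|<2^{-n},\qquad \mu'_\lambda(\{x'\})>(1-2^{-n})\mu_\lambda(\{x\}).$$

Each component contains at most one atom of $\mu_\lambda$, so the map $x\mapsto x'$ is injective.

**Lemma 2.2.** *Fix an elementary $\mu$, an integer $n$, an open set $V$ and a compact $X\subset V$. Every elementary $\mu'$ carried by $X\cup\operatorname{supp}\mu$, with $\|\mu'-\mu\|$ small enough, is $(n,V)$-close to $\mu$.*

*Proof.* The set $\Gamma=\{x\notin V:1/n\le|\Lambda_\mu(x)|\le n\}$ is compact and misses $X\cup\operatorname{supp}\mu$. On a neighborhood of $\Gamma$ we have $F'_\mu\ge c>0$, and $F_{\mu'}\to F_\mu$ there in $C^1$ as $\|\mu'-\mu\|\to0$. So $F_{\mu'}(x')=F_\mu(x)$ has a solution with $x'\to x$ and $F'_{\mu'}(x')/F'_\mu(x)\to1$, uniformly in $x\in\Gamma$. Now use (2.1). ▲

**Lemma 2.3.** *Let $\mu^n\to\mu$, where $\mu^n$ is $(n,V_n)$-close to $\mu^{n-1}$. Let $\lambda\ne0$ and let $O$ be open. Suppose that for each compact $O'\subset O$ we have $\mu^{n-1}_\lambda(O'\cap V_n)=0$ for all large $n$. Then $\mu_\lambda$ is pure point on $O$.*

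*Proof.* Let $f\ge0$ be continuous with compact support in $O$, and let $O'\subset O$ be a compact neighborhood of this support. If $n$ is large, each atom $x\in\operatorname{supp}f$ of $\mu^n_\lambda$ starts a chain $x,x',x'',\dots$ of atoms of $\mu^n_\lambda,\mu^{n+1}_\lambda,\dots$. The chain stays in $O'$ and converges to a point $x^*$ with $|x^*-x|\le2^{-n}$. Its masses are at least $(1-2^{-n})\mu^n_\lambda(\{x\})$, and different chains are distinct at each stage. Hence
$$\mu_\lambda\ge(1-2^{-n})\sum_x\mu^n_\lambda(\{x\})\,\delta_{x^*}.$$
The integral of $f$ against the right side tends to $\int f\,d\mu_\lambda$ as $n\to\infty$. Therefore $\int f\,d(\mu_\lambda)_c=0$. ▲

## 3. Splitting sets.

**Definition.** Let $K\subset\mathbb R$ be closed, $P\subset K$ and $y\in P$. A *$P$-link at $y$* is a closed interval $J$ with $0<|J|<\operatorname{dist}(y,J)$, whose endpoint nearer to $y$ lies in $K$ and whose other endpoint lies in $P$. Its *weight* is $|J|/\operatorname{dist}(y,J)$.

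A nonempty set $P\subset K$ is *splitting* if for every $y\in P$ there are disjoint $P$-links $J_n$ at $y$, tending to $y$, such that
$$\sum_n\frac{|J_n|}{\operatorname{dist}(y,J_n)}=\infty.$$
We say that $K$ *splits* if it has a splitting subset.

**Lemma 3.1.** *Let $P\subset K$ be closed and nonempty, and let $\delta>0$. Suppose that every open interval meeting $P$ contains a point $y\in P$ and a finite family of disjoint $P$-links at $y$ of total weight greater than $\delta$. Then $K$ splits.*

*Proof.* Let $U_k$ consist of the $y\in P$ having such a family inside $(y-1/k,y+1/k)$. It is relatively open and dense in $P$, so $P'=\bigcap U_k$ is dense in $P$ by Baire's theorem. Let $y\in P'$. A small displacement of the far endpoints turns any such family at $y$ into a family of $P'$-links with the same properties. Each family is at a positive distance from $y$. Hence we can choose infinitely many mutually disjoint families tending to $y$, and $P'$ is splitting. ▲

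Given points $b_0<a_1<b_1<\dots<a_k<b_k$, define $R$ and $p_i$ by
$$R(z)=\frac{\prod(z-b_i)}{\prod(z-a_i)},\qquad\frac1{R(z)}=\sum_{i=0}^k\frac{p_i}{z-b_i}.\tag{3.1}$$
Interlacing gives $p_i>0$, and $\sum p_i=1$.

**Lemma 3.2.** *Let $P$ be a splitting subset of $\sigma(A)$. Every open interval meeting $\overline P$ contains points as above with $a_i\in E$, $b_i\in P$ and $\max p_i<0.7$.*

*Proof.* Take $y\in P$ in the interval. On one side of $y$, say the right, the interval contains disjoint links with weights $w_i<1$ and $\sum w_i=\infty$. Select finitely many of them so that $\prod(1+w_i)^{-1}\in(1/3,2/3]$. Denote them by $[a_i,b_i]$ in increasing order, and put $b_0=y$. Then
$$p_0=\prod\frac{a_i-y}{b_i-y}=\prod(1+w_i)^{-1},$$
so all $p_i\le2/3$. Finally, move the $a_i$ slightly into $E$. ▲

**Example 3.3.** Let $0<r_n\le1/4$ and $\ell_n=r_1\cdots r_n$. Starting from $[0,1]$, replace each interval of generation $n-1$ by its two end subintervals of length $\ell_n$. The resulting Cantor set $K$ *splits if and only if $\sum r_n=\infty$.*

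Indeed, fix $y\in K$ and let $S_n$ be the sibling of the interval of generation $n$ containing $y$. Then $\ell_{n-1}/2\le\operatorname{dist}(y,S_n)\le\ell_{n-1}$, so $S_n$ is a $K$-link of weight at least $r_n$. On the other hand, if $a\in S_n$, $b\in S_k$ and $k<n$, then $|b-y|\ge2\ell_k\ge2|a-y|$. So every link at $y$ lies in a single $S_n$, and disjoint links have total weight at most $2\sum r_n$.

Now add to $K$ the isolated point $b=u+\frac23(v-u)$ for each interval $[u,v]$ of the construction. The new set always splits by Lemma 3.1, since $[b,v]$ is a link at $u$ of weight $1/2$. Thus the essential spectrum does not determine whether $\sigma(A)$ splits.

## 4. On the appearance of continuous spectra.

Donoghue [D] showed by examples that a rank one perturbation can turn point spectrum into continuous spectrum. For unitary operators whose spectrum is the whole circle, a far more general result is proved in [P3]. The following theorem covers arbitrary spectra.

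**Theorem 4.1.** *For a pure point self-adjoint operator $A$ the following are equivalent:*

1) *some self-adjoint rank one perturbation of $A$ is not pure point;*

2) *$\sigma(A)$ splits;*

3) *for every countable $\Omega\subset\mathbb R^*$ there are vectors $\varphi$ of arbitrarily small norm with $\Sigma(\varphi)=\Omega$.*

**Remark.** If $\sigma(A)$ is the Cantor set of Example 3.3 with $r_n=(n+1)^{-2}$, then all self-adjoint rank one perturbations of $A$ are pure point. This contradicts [P1, Theorem 4.1].

The proof given there relies on [P1, Lemma 4.2]. That lemma claims that a closed null set has two disjoint families of gaps $\mathcal L,\mathcal L'$, over each of which $\int dx/|x-y|$ diverges on every side from which the set accumulates at $y$. In our Cantor set, descend to the right when the central gap belongs to $\mathcal L$ and to the left otherwise, and let $y$ be the limit point. The bounded gaps of $\mathcal L$ to the right of $y$, and those of $\mathcal L'$ to the left, lie in $\bigcup S_n$. Both integrals therefore converge, so that lemma fails.

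The proof of Theorem 4.1 rests on two lemmas.

**Lemma 4.2.** *Let $\mu\in\mathcal M$ be carried by a closed set $K$, and let $\lambda\ne0$. If $(\mu_\lambda)_c\ne0$, then $K$ splits.*

*Proof.* Put $\rho=\mu_\lambda$ and $\delta=1/100$, and suppose that $K$ does not split. Then the hypothesis of Lemma 3.1 for the set $\operatorname{supp}\rho_c$ fails on some open interval meeting this set. Let $\omega\ne0$ be the restriction of $\rho_c$ to a compact subinterval of it, and let $P=\operatorname{supp}\omega$. The set $P$ is compact and perfect, and *disjoint $P$-links at any point of $P$ have total weight at most $\delta$.*

*a) A tree of intervals.* Let $u<v$ be points of $P$ and $L=v-u$. If $a\in K\cap(u,v)$ lies to the right of the midpoint, then $[a,v]$ is a link at $u$, so $v-a\le\delta L$. If it lies to the left, then similarly $a-u\le\delta L$. The midpoint itself is not in $K$, as we see on replacing $u$ by a nearby point of $P$. So $K$ has a gap $(\alpha,\beta)\subset[u,v]$ with $\alpha-u\le\delta L$ and $v-\beta\le\delta L$.

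Define the *children* of $Q=[u,v]$ to be the convex hulls of $P\cap[u,\alpha]$ and $P\cap[\beta,v]$. Starting from the convex hull of $P$ we obtain a binary tree. Its intervals meet $P$ in relatively open sets, so they are nondegenerate and have positive $\omega$-measure. For a child $T$ of $Q$, let $T^*$ be the corresponding interval $[u,\alpha]$ or $[\beta,v]$, and put $r(T)=|T^*|/|Q|\le\delta$.

For $y\in P$ let $Q_0\supset Q_1\supset\dots$ be the intervals of the tree containing $y$, and let $S_n$ be the child of $Q_n$ other than $Q_{n+1}$. The intervals $S_n^*$ are disjoint $P$-links at $y$, of weights at least $r(S_n)$. Hence
$$\sum_nr(S_n)\le\delta.\tag{4.1}$$

*b) Growth of the density.* Call a child $T$ of $Q$ *light* if $\omega(T)\le20\,r(T)\,\omega(Q)$. Its sibling $\tilde T$ then has $\omega(\tilde T)\ge\omega(Q)/2$. Integrating (4.1) with respect to $\omega$, we get
$$\sum_{T\text{ light}}\omega(T)\le40\sum_Tr(T)\,\omega(\tilde T)\le40\,\delta\|\omega\|.$$
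So for $\omega$-a.e. $y$ only finitely many $Q_n$ are light. Since $\rho-\omega\perp\omega$, for $\omega$-a.e. $y$ we also have $\rho((y-s,y+s))\le2\omega((y-s,y+s))$ for all small $s$. Fix $y$ with both properties.

Put $L_n=|Q_n|$ and $\theta_n=\omega(Q_n)/L_n$. For large $n$ the interval $Q_{n+1}$ is not light, and therefore $\theta_{n+1}>20\,\theta_n$. Let
$$\Psi_n(\nu)=\int\frac{d\nu(t)}{\max(|t-y|,L_n)}=\int_{L_n}^\infty\nu((y-s,y+s))\frac{ds}{s^2}.$$
Since $\operatorname{dist}(y,S_k)\ge L_k/2$,
$$\Psi_n(\omega)\le\theta_n+2\sum_{k<n}\theta_k\le\tfrac{21}{19}\theta_n+O(1).$$
As $\theta_n\to\infty$, for large $n$ we obtain
$$\Psi_n(\rho)\le2\Psi_n(\omega)+O(1)\le3\theta_n.\tag{4.2}$$

*c) For large $n$, one child of $Q_n$ is light.* Write $Q_n=[u,v]$, and let $c$ be its midpoint and $(\alpha,\beta)$ its gap. The function $H=F_\mu+1/\lambda$ is real analytic and strictly increasing on $(\alpha,\beta)$, and $F_\rho=1/\lambda-1/(\lambda^2H)$.

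Suppose $H(c)\le0$. Then $H<0$ on $(\alpha,c)$. Hence $\rho((\alpha,c))=0$, and for $x\in(\alpha,c)$
$$\frac1\lambda<F_\rho(x)\le-\frac{\omega([u,\alpha])}{x-u}+\int_{[c,\infty)}\frac{d\rho(t)}{t-x}.$$
For $t\ge c$ we have $t-\alpha\ge L_n/3$, so $\max(|t-y|,L_n)\le4(t-\alpha)$. Letting $x\downarrow\alpha$ and using (4.2), we get
$$\frac{\omega([u,\alpha])}{\alpha-u}\le\frac1{|\lambda|}+4\Psi_n(\rho)\le20\,\theta_n$$
for large $n$. Thus the left child is light. If $H(c)>0$, then $F_\rho<1/\lambda$ on $(c,\beta)$, and the same computation with $x\uparrow\beta$ shows that the right child is light.

By the choice of $y$, the light child is $S_n$ for all large $n$. Hence $\omega(Q_{n+1})\ge(1-20r(S_n))\,\omega(Q_n)$. By (4.1), $\omega(\{y\})=\lim\omega(Q_n)>0$. This is impossible because $\omega$ is continuous. ▲

For the converse we insert closely spaced zeros and poles step by step, an idea taken from the proofs of [P1, Theorems 4.1 and 5.5]. The next lemma allows us to do so for several coupling constants at once. A *set of marks* for an elementary $\mu$ is a set $B\subset\mathbb R\setminus\operatorname{supp}\mu$ with $\#B\le\#\operatorname{supp}\mu$.

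**Lemma 4.3.** *Let $B$ be a set of marks for $\mu$.*

i) *Let $y\notin B\cup\operatorname{supp}\mu$ and let $s\ne F_\mu(y)$ be real. Suppose that $a\in E$ and $b\in\mathbb R$ are close enough to $y$, and that $(a-b)(s-F_\mu(y))>0$. Then there is an elementary $\mu'$ with support $\operatorname{supp}\mu\cup\{a\}$ such that $F_{\mu'}=F_\mu$ on $B$ and $F_{\mu'}(b)=s$. Moreover, $\|\mu'-\mu\|\to0$ as $a,b\to y$.*

ii) *Let $y\in B$ and $s=F_\mu(y)$. Let the points in (3.1) lie in $(y-h,y+h)$, with $a_i\in E$ and $h$ small. Then there is an elementary $\mu'$ with support $\operatorname{supp}\mu\cup\{a_1,\dots,a_k\}$ such that $F_{\mu'}=F_\mu$ on $B\setminus\{y\}$ and*
$$F_{\mu'}(b_i)=s,\qquad\frac1{F'_{\mu'}(b_i)}=(1+O(h))\frac{p_i}{F'_\mu(y)},\qquad\|\mu'-\mu\|=O(h).$$
*The implied constants depend only on $\mu$ and $B$.*

In the two cases, $B\cup\{b\}$ and $(B\setminus\{y\})\cup\{b_0,\dots,b_k\}$ respectively are sets of marks for $\mu'$.

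*Proof.* Square Cauchy matrices are invertible. So there is a linear map $v\mapsto\tau[v]$, from $\mathbb R^B$ to real measures on $\operatorname{supp}\mu$, with $F_{\tau[v]}|_B=v$.

i) Put $\nu=\delta_a-\tau[F_{\delta_a}|_B]$. Then $\|\nu\|=O(1)$, $F_\nu=0$ on $B$, and $F_\nu(b)=1/(a-b)+O(1)$. Take $\mu'=\mu+c\nu$, where $c=(s-F_\mu(b))/F_\nu(b)$. This number is positive and tends to $0$.

ii) By (3.1), $(z-y)/R(z)=1+O(h)$ at each fixed $z\ne y$. Using $\tau$, we find a positive $\tilde\mu$ with the same support as $\mu$ such that $\|\tilde\mu-\mu\|=O(h)$, $F_{\tilde\mu}(y)=s$, and
$$F_{\tilde\mu}(b)-s=(F_\mu(b)-s)\frac{b-y}{R(b)},\qquad b\in B\setminus\{y\}.$$
Put $q(z)=(F_{\tilde\mu}(z)-s)/(z-y)$ and $\Phi=s+qR$. On $(y-h,y+h)$ we have $q=(1+O(h))F'_\mu(y)>0$.

The function $R$ maps the upper half-plane into itself, so $R(z)=z+\mathrm{const}+\sum\gamma_i/(a_i-z)$ with $\gamma_i>0$. Expansion at infinity shows that $\sum\gamma_i$ is the variance of $\sum p_i\delta_{b_i}$, which is at most $h^2$.

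The rational function $\Phi$ vanishes at infinity and has only simple poles. Computing its residues gives $\Phi=F_{\mu'}$, where $\mu'(\{a_i\})=\gamma_iq(a_i)$ and $\mu'(\{a\})=\tilde\mu(\{a\})R(a)/(a-y)$ for $a\in\operatorname{supp}\mu$. So $\mu'$ is positive and $\|\mu'-\mu\|=O(h)$. The function $\Phi$ takes the required values by construction, and $\Phi'(b_i)=q(b_i)/p_i$. ▲

*Proof of Theorem 4.1.* Clearly 3) implies 1), and 1) implies 2) by Lemma 4.2.

2)⇒3). Let $P\subset\sigma(A)$ be splitting, so that $\overline P$ is perfect. If $\Omega$ is empty, take an eigenvector for $\varphi$. Otherwise write $\Omega=\{\lambda_j\}$, and let $j(n)$ be a sequence taking each index infinitely often. Choose disjoint bounded open intervals $O_j$ meeting $\overline P$; if there are infinitely many, let them converge to a point.

We construct elementary measures $\mu^n$ with marks, starting from a measure $\mu^0$ of small norm without marks. Let $F$ denote the transform of the current measure. Each mark $b$ has a type $j$, lies in $\overline P\cap O_j$, and satisfies $F(b)=-1/\lambda_j$. Its *mass* is $1/(\lambda_j^2F'(b))$, the mass of the corresponding atom in (2.1). At step $n$ put $j=j(n)$.

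Suppose that $j$ occurs for the first time. All but countably many points of $\overline P\cap O_j$ are two-sided limit points of $\overline P$, hence of $E$. Choose such a point $y$ which is neither a mark nor an atom and has $F(y)\ne-1/\lambda_j$. Lemma 4.3 i), with $b=y$, makes it a mark of type $j$. Choose $\delta_j>0$ so that its mass exceeds $2\delta_j$, and put $V_n=O_j$.

Suppose that $j$ has occurred before. Let $V_n\subset O_j$ be an open neighborhood of the marks of type $j$ on which $|\Lambda_{\mu^{n-1}}-\lambda_j|<1/n$. Apply Lemma 4.3 ii) to each of these marks in turn, with points supplied by Lemma 3.2. If the successive values of $h$ are small, this round multiplies the largest mass of type $j$ by at most $3/4$. Repeat it until all marks of type $j$ have mass less than $\delta_j/n$.

In both cases the new atoms can be kept in a fixed compact subset of $V_n$. The changes in the measure, and in the total mass of the marks of each existing type, can be made arbitrarily small. Hence we can arrange that:

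- $\sum\|\mu^n-\mu^{n-1}\|$ is as small as we wish;
- $\mu^n$ is $(n,V_n)$-close to $\mu^{n-1}$, by Lemma 2.2;
- the total mass of the marks of each existing type $i$ stays above $2\delta_i$.

After a step of the second kind we have $D_n(\mu^n_{\lambda_j},\mathbb R)>\delta_j$, and we freeze this condition.

The limit $\mu$ is carried by $E$ and has small norm. The frozen conditions give $\|(\mu_{\lambda_j})_c\|\ge\delta_j$ for every $j$.

Now let $\lambda\notin\Omega\cup\{0\}$. For fixed $j$ and large $n$, the measure $\mu^{n-1}_\lambda$ has no atoms in $O_j\cap V_n$. By Lemma 2.3, $\mu_\lambda$ is pure point on each $O_j$, and also outside the closure of $\bigcup O_j$. The remaining set is countable, so $\mu_\lambda$ is pure point. ▲

Corollary 4.4 of [P1] characterizes countable spectra by means of trace class perturbations. Rank two suffices, and by the remark above this is the least possible rank.

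**Corollary 4.4.** *Let $A$ be self-adjoint. All its self-adjoint perturbations of rank at most two are pure point iff $\sigma(A)$ is countable.*

*Proof.* The "if" part follows from Weyl's theorem on the essential spectrum. For the converse, we may assume that $A$ is pure point and that $\sigma(A)$ contains a nonempty perfect set $P$. Let $I_n$ list the rational open intervals meeting $P$.

Start from any elementary measure. At step $n$ choose $y\in P\cap I_n$ which is neither a mark nor an atom and has $F(y)\ne-1$. Take $u<v$ in $P\cap I_n$ very close to $y$, and put $b=u+\frac23(v-u)$. Apply Lemma 4.3 i) with $s=-1$, choosing $a\in E$ near $u$ or near $v$ as the sign condition requires.

If the steps are small, the measures converge in norm and each mark keeps half of its initial mass. By Lemma 2.1, every mark is an eigenvalue of the limiting operator $A_1$. Also $P\subset\sigma(A_1)$, by Weyl's theorem. The links $[b,v]$ at $u$ have weight $1/2$, so $\sigma(A_1)$ splits by Lemma 3.1. Either $A_1$ is not pure point, or Theorem 4.1 applies to it. ▲

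## 5. Continuous spectra for all coupling constants.

In one of the examples of [D], $\Sigma(\varphi)=\mathbb R^*$. We now find all operators for which this can happen. The sets
$$\Sigma_k=\{\lambda:\mu_\lambda(\sigma(A))\ge1/k\}\tag{5.1}$$
are closed and cover $\Sigma(\varphi)$.

**Theorem 5.1.** *For a pure point self-adjoint operator $A$ the following are equivalent:*

1) *$|\sigma(A)|>0$;*

2) *$\Sigma(\varphi)=\mathbb R^*$ for some $\varphi$;*

3) *some $\Sigma(\varphi)$ has positive measure or is nonmeagre.*

*If $A$ is cyclic, the vector in 2) can be taken cyclic.*

Let $K$ be compact with $|K|>0$, and let $\kappa$ be Lebesgue measure restricted to $K$. Denote by $\operatorname{ac}(\mu,\lambda)$ the mass of the absolutely continuous part of $\mu_\lambda$ on $K$. The proof of the next lemma is a form of the Khinchin–Ostrowski argument.

**Lemma 5.2.** *For fixed $\eta>0$, the function $(\mu,\lambda)\mapsto\operatorname{ac}(\mu+\eta\kappa,\lambda)$ is positive and continuous on $\mathcal M\times\mathbb R^*$.*

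*Proof.* This function equals $\frac1\pi\int_K\operatorname{Im}g\,dx$, where $g=-\lambda^{-2}(F_{\mu+\eta\kappa}+1/\lambda)^{-1}$. Almost everywhere on $K$ we have $\operatorname{Im}F_{\mu+\eta\kappa}\ge\pi\eta$, and hence $\operatorname{Im}g>0$ and $|g|\le1/(\pi\eta\lambda^2)$.

Let $g_k$ correspond to a sequence of pairs converging to $(\mu,\lambda)$. Then $g_k\to g$ pointwise in the upper half-plane, and the boundary values are bounded in $L^2(K)$. It suffices to show that every weak limit point $h$ in $L^2(K)$ equals $g$.

By Mazur's lemma, some convex combinations $\tilde g_k$ of $g_k,g_{k+1},\dots$ converge to $h$ a.e. on $K$. The functions $1/(\tilde g_k+i)$ are bounded by $1$ in the half-plane and converge there to $1/(g+i)$. Since Poisson kernels span a dense subspace of $L^1$, their boundary values converge weak-$*$ to $1/(g+i)$. Therefore $h=g$ a.e. on $K$. ▲

*Proof of Theorem 5.1.* Clearly 2) implies 3). If $|\sigma(A)|=0$, the closed sets $\Sigma_k$ are null by (2.2). So 3) implies 1).

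1)⇒2). Take a compact $K\subset\sigma(A)$ of positive measure, and put $C_k=\{1/k\le|\lambda|\le k\}$. We construct measures
$$\mu^n=\beta_1+\dots+\beta_n+2^{-n}\kappa,$$
with $\beta_i$ elementary, and numbers $\delta_k>0$, such that $\operatorname{ac}(\mu^n,\lambda)>\delta_k$ for $\lambda\in C_k$ and $k\le n$.

Given $\mu^{n-1}$, use Lemma 5.2 to choose $\delta_n$ with $\operatorname{ac}(\mu^{n-1},\cdot)>\delta_n$ on $C_n$. Then $D_n(\mu^{n-1}_\lambda,\mathbb R)>\delta_k$ for $\lambda\in C_k$ and $k\le n$. Freeze these conditions.

Since $K\subset\overline E$, there are elementary measures $\beta_n$ of mass $2^{-n}|K|$ arbitrarily close to $2^{-n}\kappa$ in $\mathcal M$. We can also let $\beta_n$ charge the $n$-th point of $E$. If the approximation is good enough, Lemma 5.2 with $\eta=2^{-n}$ shows that $\mu^n$ has the required property, and $\mu^n$ is as close to $\mu^{n-1}$ as we wish.

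The limit $\mu=\sum\beta_n$ is carried by $E$ and charges all of its points. The frozen conditions give $\|(\mu_\lambda)_c\|\ge\delta_k$ on $C_k$. ▲

**Example 5.3.** Countability cannot be relaxed in Theorem 4.1, 3): *for every uncountable Borel set $\Omega$ there is a pure point $A$ whose spectrum splits, but for which no $\Sigma(\varphi)$ contains $\Omega$.*

Let $\vartheta$ be a continuous probability measure on a compact subset of $\Omega$. In Example 3.3 take $r_n=1/4$ for odd $n$. For even $n$ take $r_n$ so small that intervals of length $2\ell_n$ have $\vartheta$-measure at most $4^{-n}$. Let $\sigma(A)=K$.

Fix $\varphi\ne0$ and $k$. Put $C=2k\|\varphi\|^4$ and $f=(1-\operatorname{dist}(\cdot,K)/(C\ell_n))_+$. The Hilbert–Schmidt estimate
$$\|f(A_\lambda)-f(A_{\lambda'})\|_2\le\operatorname{Lip}(f)\,\|A_\lambda-A_{\lambda'}\|_2,$$
see [B-S], shows that $\int f\,d\mu_\lambda\ge1/(2k)$ on the $\ell_n$-neighborhood of $\Sigma_k$. By (2.2) this neighborhood has measure $O(2^n\ell_n)$. So $\Sigma_k$ is covered by $O(2^n)$ intervals of length $2\ell_n$, and $\vartheta(\Sigma_k)=0$. Hence $\vartheta(\Sigma(\varphi))=0$.

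## 6. Arbitrary sets of coupling constants and mixed spectra.

For a cyclic vector $\varphi$, let $\Pi$ and $\Sigma$ be the sets of $\lambda$ for which $A_\lambda$ has, respectively, an eigenvalue and a singular continuous part on $[0,1]$. Suppose that $\sigma(A)\supset[0,1]$. By [Go] and [R-M-S], $\Pi$ is then meagre. Section 6 of [P1] asks whether $\Pi$ and $\Sigma$ can be large and disjoint in this case.

The survey [L] reports an unpublished construction of C. Sundberg. It gives a family that is singular continuous for $\lambda$ in a prescribed $G_\delta$ set and pure point for all other $\lambda$. Results up to null sets of $\lambda$, in the presence of absolutely continuous spectrum, are in [R-F-P]. Below, the operator is given in advance and all possible pairs $(\Pi,\Sigma)$ are found.

**Theorem 6.1.** *Let $A$ be a pure point self-adjoint operator. Every $G_{\delta\sigma}$ subset of $\mathbb R^*$ equals some $\Sigma(\varphi)$ iff $\sigma(A)$ contains an interval.*

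**Theorem 6.2.** *Let $A$ be bounded, cyclic and pure point, with $\sigma(A)\supset[0,1]$. A pair $(\Pi,\Sigma)$ arises from a cyclic vector of $A$ iff $\Pi$ is a meagre $F_\sigma$ set, $\Sigma$ is a $G_{\delta\sigma}$ subset of $\mathbb R^*$, and $\Pi\cup\Sigma=\mathbb R$.*

We will use the following observation:
$$\text{if }a<a'\text{ are atoms of }\mu,\text{ then }\mu_\lambda([a,a'])>0\text{ for all }\lambda.\tag{6.1}$$
Indeed, for $\lambda\ne0$, (2.1) applied to $\mu=(\mu_\lambda)_{-\lambda}$ gives $F_{\mu_\lambda}(a)=F_{\mu_\lambda}(a')$. That is, $\int\frac{d\mu_\lambda(t)}{(t-a)(t-a')}=0$, and the integrand is positive outside $[a,a']$.

**Lemma 6.3.** *Let $W_0,W_1,\dots\subset\sigma(A)$ be nondegenerate compact intervals converging to a point $x_*$. Let $G_0,G_1,\dots$ be $G_\delta$ subsets of $\mathbb R^*$. There is $\mu\in\mathcal M$ carried by $E$ such that, for $\lambda\ne0$:*

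i) *if $\lambda\in G_m$, the restriction of $\mu_\lambda$ to $W_m$ is nonzero and continuous;*

ii) *$\mu_\lambda$ is pure point outside the compact set $\{x_*\}\cup\bigcup_{m:\lambda\in G_m}W_m$.*

*If $G_0$ is dense, there is also a measure charging every point of $E$ which satisfies i), and which satisfies ii) for $\lambda\notin G_0$.*

*Proof.* Write $G_m=\bigcap_iH_{m,i}$, with decreasing open sets $H_{m,i}\subset\mathbb R^*$. On each $H=H_{m,i}$ consider the function $h(\lambda)=|\lambda|+1/\operatorname{dist}(\lambda,\mathbb R\setminus H)$. For $l=0,1,\dots$ take the compact set $\{l\le h\le l+1\}$ and its open neighborhood $\{l-1<h<l+2\}$. For fixed $m$, list all these pairs as $(C_{m,k},U_{m,k})$, $k\ge1$. A point of $G_m$ lies in infinitely many $C_{m,k}$. A point outside $G_m$ lies in only finitely many $U_{m,k}$.

Arrange the pairs $(m,k)$, $k\ge0$, in one sequence, and start from any elementary measure. Suppose that step $n$ corresponds to $(m,k)$. Write $\beta=\mu^{n-1}$ and $\Lambda=\Lambda_\beta$.

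If $k=0$, let $V_n$ be the interior of $W_m$, and add small atoms at two points of $E\cap V_n$.

If $k\ge1$, choose an open $U'\supset C_{m,k}$ whose closure is a compact subset of $U_{m,k}$. Put
$$Y=W_m\cap\Lambda^{-1}(U'),\qquad V_n=\{x:\Lambda(x)\in U_{m,k},\ \operatorname{dist}(x,W_m)<1/n\}.$$
Then $\overline Y\subset V_n$. Let $\nu$ be Lebesgue measure on $Y$. Since $Y$ is relatively open in $W_m$, we have $F'_\nu=\infty$ on $Y$. So by (2.1), $(\beta+\eta\nu)_\lambda$ has no atoms in $Y$ when $\eta>0$ and $\lambda\neq 0$. For $\lambda\in C_{m,k}$, the measure $\beta_\lambda$ has no atoms in the compact set $W_m\setminus Y$. By Lemma 2.1, for small $\eta$,
$$M((\beta+\eta\nu)_\lambda,W_m)<1/n\quad\text{for all }\lambda\in C_{m,k}.$$
This condition is open, and $E\cap Y$ is dense in $Y$. So it still holds when $\nu$ is replaced by a suitable finitely supported measure $\nu'$ on $E\cap Y$ of the same mass. Put $\mu^n=\beta+\eta\nu'$ and freeze the condition.

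Each step can be made arbitrarily small in norm. By Lemma 2.2 we may assume that $\mu^n$ is $(n,V_n)$-close to $\mu^{n-1}$, and that $\mu^n$ converges in norm to some $\mu$. The frozen conditions and (6.1) give i).

Let $O'$ be a compact set disjoint from the set in ii). Since $W_m\to x_*$, for large $n$ the set $V_n$ can meet $O'$ only if $m$ belongs to a fixed finite set of indices, all with $\lambda\notin G_m$. For these $m$ we have $\lambda\in U_{m,k}$ only finitely often. So $\mu^{n-1}_\lambda(O'\cap V_n)=0$ for large $n$, and Lemma 2.3 gives ii).

If $G_0$ is dense, write $E=\{e_i\}$ and insert two more consecutive steps for each $i$. If $e_i$ is already an atom, do nothing and take $V_n=\emptyset$. Otherwise $\Lambda(e_i)\ne0$. First multiply the measure by a number $t\ge1$ close to $1$, taking $V_n=\emptyset$. This divides $\Lambda$ by $t$, so we can achieve $\Lambda(e_i)\in H_{0,i}\cup\{\infty\}$. At the next step add a small atom at $e_i$, taking
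$$V_n=\{x:\Lambda(x)\in H_{0,i}\ \text{ or }\ |\Lambda(x)|>n\}.$$
For fixed $\lambda\notin G_0$, only finitely many of the extra steps have $\mu^{n-1}_\lambda(V_n)>0$. So the proof of ii) remains valid for such $\lambda$. ▲

*Proof of Theorem 6.2.* Necessity follows from Lemma 2.1, from (6.1), and from the theorem of [Go] and [R-M-S] quoted above.

For sufficiency, apply the last part of Lemma 6.3 with $W_m=[0,2^{-m}]$, $G_0=\mathbb R\setminus\Pi$ and $\bigcup_{m\ge1}G_m=\Sigma$. If $\lambda\notin\Pi$, then $\lambda\in\Sigma$, and $\mu_\lambda$ is nonzero and continuous on $[0,1]$. If $\lambda\in\Pi\setminus\{0\}$, then $\mu_\lambda$ is pure point on $(1/2,1)$, and it charges this interval by (6.1). By i) and ii), it has a continuous part on $[0,1]$ exactly when $\lambda\in\Sigma$. The case $\lambda=0$ is clear. ▲

*Proof of Theorem 6.1.* If $\sigma(A)$ contains an interval, write the given set as $\bigcup G_m$ and apply the first part of Lemma 6.3.

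Suppose now that $K=\sigma(A)$ is nowhere dense. We construct a $G_\delta$ set which does not occur. Call $Y$ an *$n$-image* if $Y=f(X)$, where $X\subset K\cap[-n,n]$ and all difference quotients of $f$ lie in $[1/n,n]$.

We claim that for each $t>0$ there is $\gamma_n(t)\in(0,t/3]$ such that, for every $n$-image $Y$, every interval of length $t$ contains an open interval of length $\gamma_n(t)$ missing $Y$. By compactness, there is $\gamma>0$ such that each subinterval of $[-n,n]$ of length $t/(3n)$ contains an open interval of length $\gamma$ missing $K$. If $Y$ meets both outer thirds of an interval of length $t$, the corresponding points of $X$ are at least $t/(3n)$ apart. So $Y$ has a gap of length at least $\gamma/n$ between their images. Thus $\gamma_n(t)=\min(t/3,\gamma/n)$ will do.

Put $t_1=1$ and $t_{n+1}=\gamma_n(t_n)/10$. Let $q_n$ list the rationals, and let
$$G=\{\lambda\ne0:\ |\lambda-q_n|<t_{n+1}\text{ for infinitely many }n\}.$$
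This is a dense $G_\delta$ set. Suppose that $G=\Sigma(\varphi)$. By Baire's theorem, one of the closed sets (5.1) contains an interval $I\subset\mathbb R^*$.

For $\lambda\in I\setminus G$ the measure $\mu_\lambda$ is pure point and charges $K$, so it has an atom $x_\lambda\in K$. By (2.1), $\psi_\lambda(t)=\lambda/(t-x_\lambda)$ is a nonzero element of the real space $L^2(\mu)$, and
$$\lambda-\lambda'=(x_\lambda-x_{\lambda'})(\psi_\lambda,\psi_{\lambda'}).$$
The set $L^2(\mu)\setminus\{0\}$ is covered by countably many balls, in each of which all inner products lie between two positive constants. Hence $I\setminus G\subset\bigcup_{n\ge n_0}Y_n$, where $Y_n$ is an $n$-image. Since an $n$-image is also an $(n+1)$-image, we may assume that $t_{n_0}<|I|$.

By the claim, we can choose nested closed intervals $I_n\subset I$ of lengths $t_n$, $n\ge n_0$, such that $I_{n+1}$ misses both $Y_n$ and $(q_n-t_{n+1},q_n+t_{n+1})$. Their common point lies in $I\setminus G$ but in no $Y_n$. This is a contradiction. ▲

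**Remark.** For an individual nowhere dense spectrum that splits, we do not have a description of all the sets $\Sigma(\varphi)$. Example 5.3 and the last proof suggest that it depends on fine metric properties of the spectrum.
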